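# Strong solutions of the Euler and Navier–Stokes equations with transport noise in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Euler and Navier–Stokes equations with Stratonovich transport noise and their classical boundary conditions, it has been open whether strong solutions exist, locally in 3D and globally in 2D. For the Euler equations we prove that they do. For the Navier–Stokes equations with the no-slip condition we construct a unique solution that is continuous in $H^1$, local in 3D and global in 2D. An exact identity at the wall then shows that for generic data this solution does not belong to $L^2_tH^{3/2}_x$. Hence strong solutions in the usual class $L^2_tH^2_x$ generically do not exist. The noise may have any size. The main tool is a smooth spectral cutoff that preserves commutator bounds, adapted from Poncet's numerical analysis of the stochastic Gross–Pitaevskii equation.

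## 1. Introduction

### 1.1 Setting

Let $\mathcal O\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_s$ for the $H^s$ norm. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\mathcal O$, let $P$ be the Leray projection, and put
$$Q=I-P,\qquad X^j=H\cap H^j,\qquad V=H\cap H^1_0 .$$
Let $A$ be the no-slip Stokes operator, $V_s=\operatorname{dom}A^{s/2}$ and $|f|_s=\|A^{s/2}f\|$.

We use the following standard facts [CF, T]. The projection $P$ is bounded on every $H^j$, so the $X^j$ form an interpolation scale in which smooth fields are dense. Also $V_1=V$, $V_2=V\cap H^2$ and $V_s\subset H^s$. Fix $\rho\in C^\infty(\overline{\mathcal O})$, positive in $\mathcal O$ and equal to $\operatorname{dist}(\cdot,\partial\mathcal O)$ near the boundary.

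Let $\sigma_k\in H\cap C^\infty(\overline{\mathcal O})$, let $M_k$ be smooth matrix fields, and let $W^k$ be independent Brownian motions for a filtration satisfying the usual conditions. Set
$$B_kf=P(\sigma_k\cdot\nabla f+M_kf),\qquad F(u)=-P(u\cdot\nabla u).$$
We study the Stratonovich equation in its Itô form,
$$du+\nu Au\,dt=\Big[F(u)+\tfrac12\sum_kB_k^2u\Big]dt+\sum_kB_ku\,dW^k,\qquad u(0)=u_0. \tag{1.1}$$
The case $M_k=0$ is *pure transport noise*. The case $M_k=(D\sigma_k)^T$ is Holm's *SALT noise* [Ho].

For $\nu=0$ put $X=X^m$ with an integer $m\ge3$. For $\nu>0$ put $X=V$ and $m=1$. Throughout, $u_0\in X$ is deterministic and
$$\sum_k\kappa_k^2<\infty,\qquad \kappa_k=\|\sigma_k\|_{C^{m+2}}+\|M_k\|_{C^{m+1}}.$$

A *local solution* $(u,\tau)$ consists of a stopping time $\tau>0$ and an adapted process on $[0,\tau)$ that is continuous in $H$, locally bounded in $X$, and satisfies (1.1). The equation is read in $H$ if $\nu=0$. It is read in $V'$ if $\nu>0$, with $\langle B_kf,\varphi\rangle=\langle f,-\sigma_k\cdot\nabla\varphi+M_k^T\varphi\rangle$. A solution is *maximal* if every local solution is a restriction of it. Maximality therefore includes uniqueness.

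### 1.2 The problem and previous results

For noise without derivatives, strong solutions in bounded domains are due to Glatt-Holtz–Ziane [GZ] and Glatt-Holtz–Vicol [GV]. For transport noise the best results I know are the following.

- **On the torus.** The SALT Euler equations were solved by Crisan–Flandoli–Holm [CFH] in 3D and by Lang–Crisan [LC] in 2D. Goodair [G3] treated pure transport noise, using that $P$ commutes with derivatives there.
- **With other boundary conditions.** Strong Navier–Stokes solutions are known under Navier conditions in 2D [G2], and for the vorticity form with zero boundary vorticity [GC1]. See also [N] for Navier slip in 3D.
- **With the classical conditions.** Weak solutions are known for no-slip Navier–Stokes [GC2] and for SALT Euler in convex planar domains [G2]. The strong solutions of the primitive equations in [BS] require small gradient noise whose projection has zero trace, as discussed in [GC2].

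Goodair [G1, §1.1] states the problem for SALT noise:

> "in both the stochastic Euler and Navier-Stokes equations, for their most classical boundary condition, the existence of global strong solutions in 2D and local strong solutions in 3D is unknown."

For Navier–Stokes, "strong" there means $C_tH^1_x\cap L^2_tH^2_x$. The 2026 paper [E] likewise notes that the local existence results it quotes for transport noise are periodic.

### 1.3 Results

**Theorem 1 (Euler).** *Let $\nu=0$. There is a maximal solution, and its paths lie in $C([0,\tau);X^m)$. Almost surely on $\{\tau<\infty\}$ we have $\int_0^\tau\|u\|_{W^{1,\infty}}dt=\infty$. If $d=2$ or $\mathcal O$ is simply connected, then also $\int_0^\tau\|\operatorname{curl}u\|_{L^\infty}dt=\infty$ on this event. For SALT noise and $d=2$, $\tau=\infty$ almost surely.*

**Theorem 2 (Navier–Stokes).** *Let $\nu>0$. There is a maximal solution, and its paths lie in $C([0,\tau);V)$. For every $s<3/2$ and every smooth field $Y$ tangent to $\partial\mathcal O$, almost surely for all $t<\tau$,*
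$$u\in L^2(0,t;H^s),\qquad Y\cdot\nabla u\in L^2(0,t;H^1),\qquad \rho\,D^2u\in L^2(0,t;L^2).$$
*If $d=2$, then $\tau=\infty$ almost surely. If $d=3$, then $\sup_{t<\tau}|u|_1=\infty$ almost surely on $\{\tau<\infty\}$.*

Thus only the second normal derivative at the wall can fail to be square integrable. To determine when it fails, put
$$N_k=D\sigma_k+M_k,\qquad Z_kf=P(N_kf),\qquad \Gamma(t)=\sum_k\int_0^t\|Z_ku\|^2_{L^2(\partial\mathcal O)}\,dr .$$

**Theorem 3 (wall identity).** *In Theorem 2, for every bounded stopping time $\zeta<\tau$,*
$$\lim_{\varepsilon\to0}\ 2\nu\sqrt\varepsilon\int_0^\zeta\|A(1+\varepsilon A)^{-1/2}u\|^2dt=\Gamma(\zeta)\quad\text{in probability.}\tag{1.2}$$
*Almost surely on $\{\Gamma(\zeta)>0\}$, $u\notin L^2(0,\zeta;H^{3/2})$. If $\Gamma(\zeta)=0$ almost surely, then $u\in L^2(0,\zeta;H^2)$ almost surely.*

**Theorem 4 (nonexistence in $L^2_tH^2_x$).** *Let $\nu>0$, and let the noise be SALT or pure transport. Let $\mathcal G$ be the set of $u_0\in V$ for which some $Z_ku_0$ has nonzero trace. For $u_0\in\mathcal G$, almost surely $u\notin L^2(0,t;H^{3/2})$ for every $t\in(0,\tau)$. Moreover:*

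1. *If $D\sigma_k+(D\sigma_k)^T\not\equiv0$ for some $k$, then $\mathcal G$ is open and dense in $V$. In particular it contains fields in $C_c^\infty$.*
2. *If the $\sigma_k$ span a dense subspace of $H$, then $\mathcal G=V\setminus\{0\}$.*

For SALT noise, $N_k=D\sigma_k+(D\sigma_k)^T$. So Theorems 3 and 4 answer the question completely: *solutions in $L^2_tH^2_x$ exist for all data in $V$ if and only if every $\sigma_k$ is an infinitesimal rigid motion.*

We make no claim about global existence for 2D Euler with pure transport noise, or about fields $\sigma_k$ that cross the boundary.

### 1.4 The idea

Poncet [P] discretizes a Schrödinger equation with the unbounded Stratonovich noise operator $|x|^2$. His stability proof needs a single and a double commutator bound with the harmonic oscillator. He observes that the sharp spectral projection destroys the second bound. He therefore replaces the noise operator by a surrogate, built with a smooth spectral cutoff, that keeps both bounds uniformly.

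His construction uses the band structure of $|x|^2$ in the Hermite basis. Section 2 gives a version that needs no information on eigenfunctions. It replaces the mollifiers commuting with $P$ that are used on the torus.

For the no-slip problem we also need a surrogate for $B_k$, because $P$ destroys the zero trace. We use the Lie bracket with $\sigma_k$. It preserves the no-slip condition, satisfies both commutator bounds, and differs from $B_k$ by the operator $Z_k$ of order zero.

The double commutator cancellation goes back at least to Gyöngy and Krylov [GK]. The resolvent calculus below is in the spirit of [ABG], and the reference operator used for Euler is Temam's [T]. The role of boundary compatibility for scalar SPDEs was identified by Flandoli [Fl] and Krylov [Kr].

## 2. A smooth cutoff that preserves both commutator bounds

In this section $X\subset H$ is any dense continuous inclusion of real Hilbert spaces, with inner products $q=q_0$ on $X$ and $h=h_0$ on $H$.

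**Definition.** An operator $G$ is *admissible for $(H,X)$ with constant $\kappa$* if two conditions hold.

- It generates a $C_0$-group on $H$ that restricts to a $C_0$-group on $X$. Denote the two generator domains by $D_H$ and $D_X$.
- For $j=1,2$ there are symmetric bilinear forms $h_j$ on $H$ and $q_j$ on $X$, of norm at most $\kappa^j$, with
$$h_j(f,g)=h_{j-1}(Gf,g)+h_{j-1}(f,Gg)\quad(f,g\in D_H),$$
$$q_j(f,g)=q_{j-1}(Gf,g)+q_{j-1}(f,Gg)\quad(f,g\in D_X).$$

Let $\Lambda\ge0$ be the self-adjoint operator in $H$ associated with the form $q$. For $0<\varepsilon\le1$ put
$$J=(1+\varepsilon\Lambda)^{-1},\qquad a=h+\varepsilon q .$$
Then $J:H\to X$ is characterized by $a(Jf,\varphi)=h(f,\varphi)$ for $\varphi\in X$. On both $H$ and $X$ it is a symmetric contraction converging strongly to $I$. Define
$$\delta_\varepsilon(f)^2=\|f-Jf\|_H^2+\varepsilon\|Jf\|_X^2=h(f-Jf,f)=\min_{\varphi\in X}\big(\|f-\varphi\|_H^2+\varepsilon\|\varphi\|_X^2\big).\tag{2.1}$$
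Clearly $\delta_\varepsilon(f)\le\|f\|_H$. For $f\in X$ we have $\delta_\varepsilon(f)\le\sqrt\varepsilon\|f\|_X$ and, by the spectral theorem, $\|f-Jf\|_H=o(\sqrt\varepsilon)$.

**Lemma 2.1.** *Let $G$ be admissible with constant $\kappa$.*

*(a) If $f\in D_H$, then $Jf\in D_X$ and $\|GJf-JGf\|_H\le\kappa\|f\|_H$.*

*(b) Let $u\in X\cap D_H$ and $w=Ju$. Then $2q(JGw,u)=q_1(w,w)$. The quantity $2q(JGu,Ju)$ is bounded in modulus by $3\kappa\|u\|_X^2$ and tends to $q_1(u,u)$ as $\varepsilon\to0$.*

*(c) If also $Gu\in D_H$, then $q(JG^2w,u)+\|JGw\|_X^2\le\frac12q_2(w,w)$. The quantity $q(JG^2u,Ju)+\|JGu\|_X^2$ is bounded in modulus by $7\kappa^2\|u\|_X^2$ and tends to $\frac12q_2(u,u)$.*

*In (a) and (b), $\kappa$ need only bound $h_1$ and $q_1$.*

*Proof.* Write $a_1=h_1+\varepsilon q_1=2a(S\cdot,\cdot)$, with $S$ bounded and symmetric on $(X,a)$. Then $G-S$ is skew-symmetric on $(X,a)$ and generates a group, so it is skew-adjoint. This gives the following rule.

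$(*)$ If $g\in X$ and $a(g,G\varphi)=\mu(\varphi)$ on $D_X$ for some $\mu\in X'$, then $g\in D_X$ and $a(Gg,\varphi)=a_1(g,\varphi)-\mu(\varphi)$.

Define $C_1,C_2:H\to X$ by
$$a(C_1f,\varphi)=\varepsilon q_1(Jf,\varphi)-h_1(f-Jf,\varphi),$$
$$a(C_2f,\varphi)=2a_1(C_1f,\varphi)-\varepsilon q_2(Jf,\varphi)+h_2(f-Jf,\varphi).$$
By Cauchy–Schwarz,
$$\|C_1f\|_a\le\kappa\,\delta_\varepsilon(f),\qquad\|C_2f\|_a\le3\kappa^2\delta_\varepsilon(f).\tag{2.2}$$

Let $f\in D_H$ and $\varphi\in D_X$. Since $a(Jf,G\varphi)=h_1(f,\varphi)-a(JGf,\varphi)$, rule $(*)$ gives $Jf\in D_X$ and $GJf-JGf=C_1f$. This proves (a). Using this identity and the definitions of $h_2,q_2$, we find
$$a(C_1f,G\varphi)=\varepsilon q_2(Jf,\varphi)-h_2(f-Jf,\varphi)-a(C_1Gf,\varphi)-a_1(C_1f,\varphi).$$
Rule $(*)$ now gives $C_1f\in D_X$ and $GC_1f-C_1Gf=C_2f$.

For $u\in X$ put $c_j=C_ju$. By (2.2),
$$\|c_1\|_X\le\kappa\|u\|_X,\qquad \|c_2\|_X\le3\kappa^2\|u\|_X,\qquad \|c_j\|_H=O(\sqrt\varepsilon).$$
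Hence $c_j\to0$ weakly in $X$. In fact $c_1\to0$ strongly, because
$$\varepsilon\|c_1\|_X^2\le\varepsilon q_1(Ju,c_1)-h_1(u-Ju,c_1)=o(\varepsilon).$$

In (b) we have $w\in D_X$, so $2q(JGw,u)=2q(Gw,w)=q_1(w,w)$. The other assertions follow from $JGu=Gw-c_1$, which gives
$$2q(JGu,Ju)=q_1(w,w)-2q(c_1,w).$$

In (c) we have $Gw=JGu+c_1\in D_X$. Thus
$$q(JG^2w,u)+\|JGw\|_X^2\le q(G^2w,w)+\|Gw\|_X^2=q_1(Gw,w)=\tfrac12q_2(w,w).$$
Finally $JG^2u=G^2w-2Gc_1+c_2$, so
$$q(JG^2u,Ju)+\|JGu\|_X^2=\tfrac12q_2(w,w)-2q_1(c_1,w)+q(c_2,w)+\|c_1\|_X^2 .$$
The bound and the limit follow. ∎

## 3. The noise operators

We return to the spaces of §1.1. On $X^m$ we use the $H^m$ inner product, and on $V$ we use $\langle\nabla f,\nabla g\rangle$. For a smooth field $Y$ tangent to $\partial\mathcal O$, not necessarily divergence-free, put
$$\partial_Y=Y\cdot\nabla,\qquad L_Yf=\partial_Yf-(DY)f+(\operatorname{div}Y)f .$$

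The flow $\phi_t$ of $Y$ preserves $\overline{\mathcal O}$ and $\partial\mathcal O$. The operators $U_tf=\det(D\phi_t)(D\phi_t)^{-1}f\circ\phi_t$ form a $C_0$-group on each $H^j$, whose generator equals $L_Y$ on $H^{j+1}$. They preserve zero trace. They also preserve $H$, because $\langle U_tf,\nabla(p\circ\phi_t)\rangle=\langle f,\nabla p\rangle$. Therefore
$$L_Y:X^{j+1}\to X^j,\qquad L_Y:V_2\to V .$$
With $L_k=L_{\sigma_k}$, this gives
$$B_k=L_k+Z_k\quad\text{on }X^1.\tag{3.1}$$

**Proposition 3.1.** *Let $N$ be a smooth matrix field. Then $G=L_Y+PN$ is admissible for $(H,X^m)$, with constant $C(\|Y\|_{C^{m+2}}+\|N\|_{C^{m+1}})$. Also $L_Y$ is admissible for $(H,V)$, with constant $C\|Y\|_{C^3}$. In both cases $X^1\subset D_H$.*

*Proof.* By bounded perturbation, $G$ generates consistent groups on all $X^j$. The smooth fields in $H$ are dense and invariant, so they form a core. The same holds for $L_Y$ and the smooth fields in $V$. It thus suffices to bound the forms $h_j,q_j$ on smooth fields.

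We have $QL_YP=0$ and $\partial_Y\nabla p=\nabla\partial_Yp-(DY)^T\nabla p$. Hence
$$[\partial_Y,P]=Q\partial_YP-P\partial_YQ=Q(DY-\operatorname{div}Y)P+P(DY)^TQ.\tag{3.2}$$
Let $\mathcal A$ be the algebra generated by $P$ and multiplications by smooth matrices. Its elements are bounded on every $H^j$. By (3.2), $[\partial_Y,\mathcal A]\subset\mathcal A$. Moreover $G=\partial_Y+K$ with $K=-DY+\operatorname{div}Y+PN\in\mathcal A$.

Let $\mathcal F_m$ be the space of finite sums of forms
$$b(f,g)=\int_{\mathcal O}c\ \partial^\alpha(K'f)_i\,\partial^\beta(K''g)_l\,dx,$$
where $c$ is smooth, $K',K''\in\mathcal A$ and $|\alpha|,|\beta|\le m$. These forms are bounded on $H^m$. We have
$$\partial^\alpha K'\partial_Y=\partial_Y\partial^\alpha K'+[\partial^\alpha,\partial_Y]K'+\partial^\alpha[K',\partial_Y].$$
Since $Y$ is tangent, also $\int c\,\partial_Y(\psi\psi')=-\int\operatorname{div}(cY)\psi\psi'$. These two identities show that $b\mapsto b(G\cdot,\cdot)+b(\cdot,G\cdot)$ maps $\mathcal F_m$ into itself.

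Apply this map twice to $h\in\mathcal F_0$ and to $q\in\mathcal F_m$. The first result is linear in $(Y,N)$ and the second is quadratic. Their bounds involve at most $m+2$ derivatives of $Y$ and $m+1$ derivatives of $N$. ∎

We will use the following form of Gronwall's lemma. Here and below $\mathcal N$ denotes a continuous local martingale starting at zero.

**(G)** Suppose $y,\alpha,\beta\ge0$ are adapted, $c\ge0$ is constant, and $dy+\beta\,dt\le\alpha(c+y)dt+d\mathcal N$ on $[0,\zeta)$. Then $\sup_{t<\zeta}y+\int_0^\zeta\beta<\infty$ almost surely on $\{\int_0^\zeta\alpha<\infty\}$. If $c=y(0)=0$, then $y\equiv0$.

Indeed, $e^{-\int_0^t\alpha}(c+y(t))+\int_0^te^{-\int_0^r\alpha}\beta\,dr$ is a nonnegative local supermartingale.

**Lemma 3.2.** *Two local solutions with the same initial value agree as long as both exist. For every local solution, $\sup_{t<\tau}\|u\|^2+\nu\int_0^\tau\|\nabla u\|^2dt<\infty$ almost surely on $\{\tau<\infty\}$.*

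*Proof.* For $G=B_k$ we have $h_1(f,g)=\langle(M_k+M_k^T)f,g\rangle$. For $y\in X$ it follows that
$$\langle B_k^2y,y\rangle+\|B_ky\|^2=h_1(B_ky,y)=\tfrac12h_2(y,y)\le C\kappa_k^2\|y\|^2.\tag{3.3}$$
Since $\langle F(u),u\rangle=0$, Itô's formula [LR, Thm 4.2.5] and (G) give the energy bound.

For $y=u-u'$, the nonlinear contribution is $-\langle y\cdot\nabla u,y\rangle$. If $\nu=0$, it is at most $C\|u\|_{W^{1,\infty}}\|y\|^2$. If $\nu>0$, it is at most
$$C|u|_1\|y\|^{1/2}|y|_1^{3/2}\le\nu|y|_1^2+C|u|_1^4\|y\|^2 .$$
Now apply (G) with $c=0$. ∎

## 4. Proof of Theorem 1

Here $X=X^m$, and $J$ is the cutoff for $(H,X^m)$. Write $q_j^k$ for the forms belonging to $B_k$.

**Step 1: the nonlinearity.** For smooth $b\in H$, the operator $P(b\cdot\nabla)$ is admissible with $h_1=0$. Denote its form $q_1$ by $\mathfrak n_b$. For smooth $w\in H$ we have the classical estimate [T, GV]
$$|\mathfrak n_b(w,w)|\le C\big(\|b\|_{W^{1,\infty}}\|w\|_m+\|b\|_m\|w\|_{W^{1,\infty}}\big)\|w\|_m.\tag{4.1}$$
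To recall why, write $P(b\cdot\nabla w)=b\cdot\nabla w-\nabla\pi$. The first term is handled by integration by parts and Moser's commutator estimate. The second is handled by Neumann regularity and Moser's product estimate, since $\Delta\pi=\partial_ib_j\partial_jw_i$ and $\partial_n\pi=-(b\cdot\nabla n)\cdot w$.

By polarization, $\|\mathfrak n_b\|\le C\|b\|_m$. Thus $\mathfrak n_b$ and (4.1) extend to $b,w\in X$. For fixed $\varepsilon$, the expressions in Lemma 2.1(b) are linear and continuous in $b\in X$, and the bound there is uniform in $\varepsilon$. By density, Lemma 2.1(b) holds for $P(b\cdot\nabla)$ for every $b\in X$, with $\kappa=C\|b\|_m$.

**Step 2: approximation.** Consider
$$du_\varepsilon=J\Big[F(w_\varepsilon)+\tfrac12\sum_kB_k^2w_\varepsilon\Big]dt+\sum_kJB_kw_\varepsilon\,dW^k,\qquad w_\varepsilon=Ju_\varepsilon,\quad u_\varepsilon(0)=u_0.$$
The coefficients are Lipschitz from bounded sets of $H$ into $X$. By (3.3) the $H$ norm does not explode. So there is a global solution, continuous in $X$. Lemma 2.1(b,c) and Step 1 give
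$$d\|u_\varepsilon\|_m^2\le C(1+\|w_\varepsilon\|_{W^{1,\infty}})\|u_\varepsilon\|_m^2dt+\sum_kq_1^k(w_\varepsilon,w_\varepsilon)dW^k .$$
Let $\theta^R_\varepsilon=R\wedge\inf\{t:\|w_\varepsilon\|_{W^{1,\infty}}\ge R\}$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give, uniformly in $\varepsilon$,
$$\mathbb E\sup_{t\le\theta_\varepsilon^R}\|u_\varepsilon\|_m^2\le C_R.\tag{4.2}$$

**Step 3: a Cauchy estimate.** Let $\varepsilon'\le\varepsilon$ and $\eta=\varepsilon^{1/(2m)}$. Since $\|f-Jf\|\le\sqrt\varepsilon\|f\|_m$ and $m\ge3$, interpolation gives
$$\|f-Jf\|\le C\eta\|f\|_1,\qquad\|f-Jf\|_2\le C\eta\|f\|_m.\tag{4.3}$$
Put $y=u_\varepsilon-u_{\varepsilon'}$, $\Xi=\|u_\varepsilon\|_m+\|u_{\varepsilon'}\|_m$ and $\theta=\theta^R_\varepsilon\wedge\theta^R_{\varepsilon'}$. On $[0,\theta)$,
$$dy=\Big[F(w_\varepsilon)-F(w_{\varepsilon'})+\tfrac12\sum_kB_k^2y+r\Big]dt+\sum_k(B_ky+r_k)dW^k,$$
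where (4.3) gives $\|r\|\le C_R\eta\Xi$ and $\|r_k\|\le C\kappa_k\eta\Xi$. Also $\|y-(w_\varepsilon-w_{\varepsilon'})\|\le C\eta\Xi$.

As in Lemma 3.2, the drift of $\|y\|^2$ is then at most $C_R(\|y\|^2+\eta\Xi^2)$. Its $k$-th diffusion coefficient is at most $C\kappa_k(\|y\|^2+\eta\Xi^2)$ in modulus. BDG, Gronwall and (4.2) give $\mathbb E\sup_{t\le\theta}\|y\|^2\le C_R\eta$. Interpolating with (4.2), and using $m>1+d/2$, we obtain
$$\sup_{t\le\theta}\|w_\varepsilon-w_{\varepsilon'}\|_{W^{1,\infty}}\to0\quad\text{in probability as }\varepsilon,\varepsilon'\to0.\tag{4.4}$$

**Step 4: the limit.** We use a variant of the stopping-time argument in [GZ]. Write $w_j=w_{\varepsilon_j}$ and $\theta_j=\theta^j_{\varepsilon_j}$. By (4.4) and Borel–Cantelli, we can choose $\varepsilon_j\downarrow0$ so that almost surely, for all large $j$,
$$\sup_{t\le\theta_j\wedge\theta_{j+1}}\|w_{j+1}-w_j\|_{W^{1,\infty}}\le2^{-j}.$$
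For large $j$ this forces $0<\theta_j<\theta_{j+1}$. Otherwise we would have $j+1\le\|w_{j+1}(\theta_{j+1})\|_{W^{1,\infty}}\le j+2^{-j}$.

Let $\tau=\lim\theta_j$. Then $w_j$ converges in $C^1(\overline{\mathcal O})$, locally uniformly on $[0,\tau)$, to an adapted process $u$. On $\{\tau<\infty\}$, for large $j$,
$$\|u(\theta_j)\|_{W^{1,\infty}}\ge j-2^{1-j}.\tag{4.5}$$

For $R>\|u_0\|_{W^{1,\infty}}$ let $\zeta_R=R\wedge\inf\{t<\tau:\|u\|_{W^{1,\infty}}\ge R\}$. Then $\zeta_R<\tau$ and $\zeta_R\uparrow\tau$. Almost surely $\zeta_R\le\theta^{R+1}_{\varepsilon_j}$ for large $j$. So (4.2) and Fatou's lemma show that $u$ is bounded in $X$ on $[0,\zeta_R]$.

By interpolation and (4.3), both $w_j$ and $u_{\varepsilon_j}$ converge to $u$ in $C([0,\zeta_R];X^2)$ in probability. Passing to the limit in the equation shows that $(u,\tau)$ is a local solution. It is maximal by Lemma 3.2 and (4.5).

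**Step 5: continuity and blow-up.** Apply Itô's formula to $\|Ju\|_m^2$. The uniform bounds and the limits in Lemma 2.1(b,c) allow dominated convergence as $\varepsilon\to0$. We obtain, almost surely for all $t<\tau$,
$$\|u(t)\|_m^2=\|u_0\|_m^2+\int_0^t\Big[\mathfrak n_u(u,u)+\tfrac12\sum_kq_2^k(u,u)\Big]dr+\sum_k\int_0^tq_1^k(u,u)dW^k .$$
The norm is therefore continuous. Since $u$ is weakly continuous in $X$, it is continuous in $X$.

For $y=\log(e+\|u\|_m^2)$, this identity and (4.1) give
$$dy\le C(1+\|u\|_{W^{1,\infty}})dt+d\mathcal N,\qquad d\langle\mathcal N\rangle\le C\,dt.\tag{4.6}$$
On $\{\tau<\infty\}$, $\mathcal N$ is almost surely bounded, while $y$ is unbounded by (4.5). This proves the first criterion.

For the second we use the known inequality
$$\|f\|_{W^{1,\infty}}\le C\big(1+\|f\|+\|\operatorname{curl}f\|_{L^\infty}\big)\log(e+\|f\|_3),\qquad f\in X^3 .$$
For simply connected domains in $\mathbb R^3$ it is due to Ferrari [Fe]. For $d=2$ it follows from the log-Lipschitz estimate in [K1] and $H^3\subset C^{1,1/2}$. Insert it in (4.6), bound $\|u\|$ by Lemma 3.2, and apply Gronwall's inequality pathwise.

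**Step 6: SALT noise in 2D.** Here $\operatorname{curl}B_kf=\partial_{\sigma_k}\operatorname{curl}f$. So $\omega=\operatorname{curl}u$, which is continuous in $H^2$, satisfies in $L^2$
$$d\omega=\Big[-u\cdot\nabla\omega+\tfrac12\sum_k\partial_{\sigma_k}^2\omega\Big]dt+\sum_k\partial_{\sigma_k}\omega\,dW^k .$$
Let $\Psi\ge0$ be smooth, with bounded second derivative, and vanish exactly on $[-\|\omega_0\|_\infty,\|\omega_0\|_\infty]$. Apply the scalar Itô formula for almost every $x$ and integrate over $\mathcal O$. The terms that appear are
$$\int u\cdot\nabla\Psi(\omega),\qquad\int\partial_{\sigma_k}^2\Psi(\omega),\qquad\int\partial_{\sigma_k}\Psi(\omega).$$
All vanish, because $u$ and $\sigma_k$ are divergence-free and tangent. Hence $\|\omega(t)\|_\infty\le\|\omega_0\|_\infty$, and Step 5 gives $\tau=\infty$. ∎

## 5. Proof of Theorem 2

Now $X=V$ and $J=(1+\varepsilon A)^{-1}$. Norms of sequences $(g_k)$ are $\ell^2$ sums.

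### 5.1 Fields that violate the no-slip condition

**Lemma 5.1.** *For $g\in X^1$,*
$$\sqrt\varepsilon\,\langle AJg,g\rangle\le C\|g\|_1^2,\qquad\lim_{\varepsilon\to0}\sqrt\varepsilon\,\langle AJg,g\rangle=\|g\|^2_{L^2(\partial\mathcal O)} .$$
*Consequently $X^1\subset V_s$ continuously for $0\le s<1/2$.*

*Proof.* Put $\ell=\sqrt\varepsilon$. By (2.1), the quantity in question is $\delta_\varepsilon(g)^2/\ell$.

*Uniform bound.* Following [FM], let $\Pi=A^{-1}P(-\Delta):H^2\cap H^1_0\to V_2$. For $\varphi\in H$ we have $\langle\Pi f,\varphi\rangle=\langle f,-\Delta A^{-1}\varphi\rangle$. So $\Pi$ extends to a bounded map $L^2\to H$ that is the identity on $H$. By interpolation it maps $H_0^1$ to $V$. Take $\varphi=\Pi(\min(1,\rho/\ell)g)$ in (2.1). This gives
$$\delta_\varepsilon(g)^2\le C\int_{\{\rho<\ell\}}|g|^2+C\ell^2\|\nabla g\|^2\le C\ell\|g\|_1^2 .$$

*Lower limit.* The field $w=g-Jg$ has the same trace as $g$. Extend the unit normal to a smooth field $n$ with $|n|\le1$, and integrate $\operatorname{div}(n|w|^2)$. This yields
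$$\ell\|g\|^2_{L^2(\partial\mathcal O)}\le(1+C\ell)\big(\|w\|^2+\ell^2\|\nabla w\|^2\big)\le(1+C\ell)\big(\delta_\varepsilon(g)+\ell\|\nabla g\|\big)^2 .$$
So the lower limit is at least $\|g\|^2_{L^2(\partial\mathcal O)}$.

*Upper limit.* Since $\delta_\varepsilon$ is a seminorm, the uniform bound lets us assume that $g$ is smooth. Use a corrector of Kato's type [K2],
$$w_i=\sum_j\partial_j\big[\ell(1-e^{-\rho/\ell})(g_i\partial_j\rho-g_j\partial_i\rho)\big].$$
It is divergence-free. It has the form $e^{-\rho/\ell}\tilde g+\ell(1-e^{-\rho/\ell})r$, where $\tilde g$ and $r$ are smooth and independent of $\ell$, and $\tilde g=g$ on $\partial\mathcal O$. Hence $g-w\in V$. Both $\|w\|^2$ and $\ell^2\|\nabla w\|^2$ equal $\frac\ell2\|g\|^2_{L^2(\partial\mathcal O)}+o(\ell)$. Take $\varphi=g-w$ in (2.1).

Finally, for $0<s<1/2$ the spectral theorem gives
$$|g|_s^2\le C_s\int_0^1\varepsilon^{-1-s}\delta_\varepsilon(g)^2d\varepsilon\le C_s'\|g\|_1^2 .\qquad∎$$

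If $g$ has nonzero trace, then $Jg$ is unbounded in $H^1$ as $\varepsilon\to0$. By Lemma 2.1(a), its tangential derivatives nevertheless stay bounded in $L^2$. This gives the central estimate.

**Lemma 5.2.** *For $g\in X^1$ and smooth tangent $Y$,*
$$\int_0^\infty|L_Ye^{-\nu tA}g|_1^2\,dt\le C\|Y\|_{C^3}^2\|g\|_1^2 .$$

*Proof.* Normalize $\|Y\|_{C^3}=1$, and let $h_1,q_1$ be the forms of $L=L_Y$. Put $w=e^{-\nu tA}Jg$ and $y=Lw$. Then $y\in C([0,\infty);V)$, and both fields are smooth for $t>0$. Since $Ly\in V$,
$$\langle LAw,y\rangle=h_1(Aw,y)-q(w,Ly)=h_1(Aw,y)-q_1(w,y)+|y|_1^2 .$$
Therefore
$$\tfrac12\tfrac{d}{dt}\|y\|^2+\nu|y|_1^2\le C\|Aw\|\,\|y\|+C|w|_1|y|_1 .$$
Integrating and using Young's inequality,
$$\sup_t\|y\|^2+\int_0^\infty|y|_1^2\le C\Big[\|LJg\|^2+\Big(\int_0^\infty\|Aw\|\Big)^2+\int_0^\infty|w|_1^2\Big].$$

By Lemma 2.1(a), $\|LJg\|\le\|Lg\|+C\|g\|$. By Lemma 5.1, $\|Aw\|\le Ct^{-4/5}e^{-ct}|g|_{2/5}$ has integral at most $C\|g\|_1$. The last term is at most $C\|g\|^2$. So the right side is at most $C\|g\|_1^2$, uniformly in $\varepsilon$. Let $\varepsilon\to0$ and apply Fatou's lemma. ∎

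### 5.2 Two linear equations

For progressive $g=(g_k)$, let $z(t)=\sum_k\int_0^te^{-\nu(t-r)A}g_k\,dW^k$. The Itô isometry, Fubini's theorem and Lemma 5.2 give
$$\mathbb E\int_0^T|L_Yz|_1^2dt\le C\|Y\|^2_{C^3}\,\mathbb E\int_0^T\|g\|_1^2dt.\tag{5.1}$$

For $s\ge0$, $p>2$ and $0\le\gamma<1-2/p$, the factorization method [DZ, §5.3] shows that $z$ is continuous in $V_{s+\gamma}$, with $\mathbb E\sup_{t\le T}|z|_{s+\gamma}^p\le C_T\mathbb E\int_0^T|g|_s^p$. This also applies to stopped integrands. Lenglart's inequality [RY, IV.4.7] therefore gives
$$\mathbb E\sup_{t\le T}|z|^2_{s+\gamma}\le C_T\,\mathbb E\|g\|^2_{L^p(0,T;V_s)}.\tag{5.2}$$
By stopping, if the norm of $g$ in (5.1) or (5.2) is only almost surely finite, then $z$ has the corresponding regularity almost surely.

Next consider
$$dv+\nu Av\,dt=\Big[\tfrac12\sum_kL_k^2v+f\Big]dt+\sum_k(L_kv+\xi_k)dW^k,\qquad v(0)\in V,\tag{5.3}$$
with progressive data such that $\mathbb E\int_0^T(\|f\|^2+|\xi|_1^2)<\infty$. Proposition 3.1 gives, for smooth $v\in V$ and then by density for $v\in V_2$,
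$$|q(L_kv,v)|\le C\kappa_k|v|_1^2,\qquad\big|\langle L_k^2v,Av\rangle+|L_kv|_1^2\big|\le C\kappa_k^2|v|_1^2 .$$
So (5.3) is a coercive linear equation in the Gelfand triple $V_2\subset V\subset H$, whatever the size of the noise. By the variational theorem [LR, Thms 4.2.4–4.2.5], it has a unique solution in $C([0,T];V)\cap L^2(0,T;V_2)$, and
$$d|v|_1^2+\nu|v|_2^2dt\le C\big(|v|_1^2+\|f\|^2+|\xi|_1^2\big)dt+d\mathcal N.\tag{5.4}$$
Here $d\langle\mathcal N\rangle\le C|v|_1^2(|v|_1^2+|\xi|_1^2)dt$. Define
$$\|w\|_{\mathcal X_t}=\sup_{r\le t}|w|_1+\|w\|_{L^8(0,t;V_{5/4})}.$$
BDG, Gronwall and $|v|_{5/4}\le|v|_1^{3/4}|v|_2^{1/4}$ give, for $t\le T$,
$$\mathbb E\|v\|^2_{\mathcal X_t}\le C_T\Big(|v(0)|_1^2+\mathbb E\int_0^t(\|f\|^2+|\xi|_1^2)dr\Big).\tag{5.5}$$

### 5.3 Local existence

Hölder's and Sobolev's inequalities give
$$\|b\cdot\nabla w\|\le C|b|_{5/4}|w|_{5/4}\quad(d\le3),\qquad\|b\cdot\nabla w\|\le C|b|_{3/4}|w|_{5/4}\quad(d=2).\tag{5.6}$$
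The Hölder exponents are $(12,12/5)$ and $(8,8/3)$ respectively.

We truncate as in [dBD]. Let $\chi:[0,\infty)\to[0,1]$ be 1-Lipschitz, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Fix $n\in\mathbb N$, put $T=n$, and set
$$\Theta w(t)=c_w(t)w(t),\qquad c_w(t)=\chi\big(\|w\|_{L^4(0,t;V_{5/4})}/n\big).$$
In the norm of $L^4(0,t;V_{5/4})$, the map $\Theta$ is bounded by $2n$ and is 5-Lipschitz. To see the second claim, on the set where $c_w>c_{w'}$ write
$$\Theta w-\Theta w'=c_{w'}(w-w')+(c_w-c_{w'})w .$$
The norm of $w$ restricted to $\{c_w>0\}$ is at most $2n$. Argue symmetrically on the complement.

Let $\mathcal X$ be the Banach space of adapted $V$-continuous processes with $\mathbb E\|w\|_{\mathcal X_T}^2<\infty$. For $w\in\mathcal X$, let $z$ be the stochastic convolution of $(Z_kw)$. Let $v$ solve (5.3) with $v(0)=u_0$ and
$$\xi_k=L_kz,\qquad f=F(\Theta w)+\tfrac12\sum_k\big(L_k^2z+L_kZ_kw+Z_kB_kw\big).\tag{5.7}$$
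Put $\Phi w=v+z$.

We use three estimates.

- By (5.1), $\mathbb E\int_0^t|\xi|_1^2\le C\,\mathbb E\int_0^t|w|_1^2$.
- The sum in (5.7) has $L^2$ norm at most $C(|\xi|_1+|w|_1)$.
- By Lemma 5.1 and (5.2) with $s=2/5$, $\gamma=17/20$, $p=20$, we have $\mathbb E\sup_{r\le t}|z|_{5/4}^2\le C\,\mathbb E\|w\|^2_{L^{20}(0,t;V)}$.

Together with (5.5) and (5.6), they show that $\Phi$ maps $\mathcal X$ to itself and that
$$\mathbb E\|\Phi w-\Phi w'\|^2_{\mathcal X_t}\le C_n\mathbb E\Big(\|w-w'\|^2_{L^{20}(0,t;V)}+\|w-w'\|^2_{L^4(0,t;V_{5/4})}\Big).$$
For $0<\vartheta<1$, split the time interval at $t-\vartheta$. Each norm on the right is at most
$$\vartheta^{1/20}\|w-w'\|_{\mathcal X_t}+C_n\|w-w'\|_{\mathcal X_{t-\vartheta}},$$
where the last term is absent if $t<\vartheta$. In the equivalent norm $\sup_{t\le T}e^{-\lambda t}(\mathbb E\|w\|^2_{\mathcal X_t})^{1/2}$, the Lipschitz constant of $\Phi$ is therefore at most $C_n(\vartheta^{1/20}+e^{-\lambda\vartheta})$. Choosing $\vartheta$ small and then $\lambda$ large makes $\Phi$ a contraction.

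At the fixed point $u_n=v+z$, identity (3.1) gives
$$L_kv+L_kz+Z_ku_n=B_ku_n,\qquad L_k^2v+L_k^2z+L_kZ_ku_n+Z_kB_ku_n=B_k^2u_n .$$
So $u_n$ solves (1.1) up to $\tau_n=n\wedge\inf\{t:\|u_n\|_{L^4(0,t;V_{5/4})}\ge n\}$.

By Lemma 3.2 these solutions are consistent, and the $\tau_n$ increase strictly. They define a solution $u=v+z$ on $[0,\tau)$, where $\tau=\lim\tau_n$, and
$$\|u\|_{L^4(0,\tau;V_{5/4})}=\infty\quad\text{on }\{\tau<\infty\}.\tag{5.8}$$

Locally in time, $v\in C(V)\cap L^2(V_2)$. By Lemma 5.1 and (5.2), $z\in C(V_s)$ for all $s<3/2$. By (5.1), $L_Yz\in L^2(V)$. This gives the first two regularity statements of Theorem 2. The third follows by taking $Y=\rho e_j$. We also record that, for $t<\tau$,
$$\int_0^t\Big(\|F(u)\|^2+\sum_k\|B_ku\|_1^2\Big)dr<\infty,\qquad L_ku\in V\ \text{for a.e. time}.\tag{5.9}$$

### 5.4 Continuation

Let $\zeta$ be the minimum of $R$, $\tau$, and the first time at which the following quantity is at least $R$:
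$$|u(t)|_1\quad(d=3),\qquad\qquad\|u(t)\|^2+\int_0^t|u|_1^2dr\quad(d=2).$$
We claim that $u\in L^4(0,\zeta;V_{5/4})$ almost surely.

On $[0,\zeta)$, $z$ agrees with the convolution of $(\mathbf 1_{[0,\zeta)}Z_ku)$. By (5.1), the Itô isometry and Lemma 5.1, the functions $|\xi|_1^2$ and $|z|^2_{5/4}$ are integrable on $(0,\zeta)$. So is $|u|_1^2$. Thus only $\|F(u)\|^2$ needs attention in (5.4).

*Case $d=3$.* By (5.2), $|z|_{5/4}$ is bounded on $[0,\zeta)$. Hence so is $|v|_1=|u-z|_1$. By (5.6),
$$C\|F(u)\|^2\le C'|v|_1^3|v|_2+C'|z|^4_{5/4}\le\tfrac\nu2|v|_2^2+C''\big(|v|_1^6+|z|^4_{5/4}\big).$$
Now (5.4) and (G) give $v\in L^2(0,\zeta;V_2)$. The claim follows by interpolation.

*Case $d=2$.* By (5.2) with $s=0$, $|z|_{3/4}$ is bounded on $[0,\zeta)$. By (5.6),
$$\|F(u)\|^2\le C\|u\|^{1/2}|u|_1^{3/2}|v|_1^{3/2}|v|_2^{1/2}+C\big(|v|_1^2+|z|^2_{3/4}\big)|z|^2_{5/4}.$$
For any $c>0$, the first term is at most $c|v|_2^2+C_c\|u\|^{2/3}|u|_1^2|v|_1^2$. So (5.4) becomes
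$$d|v|_1^2+\tfrac\nu2|v|_2^2dt\le\alpha(1+|v|_1^2)dt+d\mathcal N,\qquad\int_0^\zeta\alpha\,dt<\infty .$$
By (G), $v\in L^\infty(0,\zeta;V)\cap L^2(0,\zeta;V_2)$. In particular $u$ is bounded in $V_{3/4}$.

The map $(Z_k)$ sends $H$ to $\ell^2(H)$ and $V$ to $\ell^2(V_{2/5})$. By interpolation it sends $V_{3/4}$ to $\ell^2(V_{3/10})$. Since $5/4-3/10<1$, (5.2) shows that $z$ is bounded in $V_{5/4}$. The claim follows.

By (5.8), $\zeta<\tau$ almost surely, for every $R$. For $d=3$ this is the blow-up criterion. For $d=2$, the energy bound of Lemma 3.2 would give $\zeta=\tau$ for large $R$ on $\{\tau<\infty\}$, so $\tau=\infty$. Maximality now follows from Lemma 3.2. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Put $f=F(u)+\frac12\sum_kB_k^2u$. By (5.9), $f\in L^2(0,\zeta;H)$. Itô's formula for $\langle AJu,u\rangle$ gives
$$\begin{aligned}\Big[\langle AJu,u\rangle\Big]_0^\zeta+2\nu\int_0^\zeta\|AJ^{1/2}u\|^2dt={}&2\int_0^\zeta\langle f,AJu\rangle dt+2\sum_k\int_0^\zeta\langle B_ku,AJu\rangle dW^k\\&+\sum_k\int_0^\zeta\langle AJB_ku,B_ku\rangle dt .\end{aligned}$$

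Multiply by $\sqrt\varepsilon$. We have $\langle AJu,u\rangle\le|u|_1^2$. By the spectral theorem, $\sqrt\varepsilon\|AJu\|$ is at most $|u|_1$ and tends to zero. So the endpoint terms, the term with $f$, and the stochastic integral all tend to zero in probability.

By Lemma 5.1, (5.9) and dominated convergence, the last term tends to $\sum_k\int_0^\zeta\|B_ku\|^2_{L^2(\partial\mathcal O)}dt$. This equals $\Gamma(\zeta)$, because $L_ku$ has zero trace. This proves (1.2).

Next, $V\cap H^{3/2}\subset V_{3/2}$ continuously. Indeed, map $g\in H^1$ to the $g'\in V$ with $\langle\nabla g',\nabla\varphi\rangle=\langle\nabla g,\nabla\varphi\rangle$ for all $\varphi\in V$. This map sends $H^1$ to $V_1$ and $H^2$ to $V_2$, and it fixes $V$. Interpolation gives the inclusion.

The multiplier $\sqrt\varepsilon\lambda^2/(1+\varepsilon\lambda)$ is at most $\lambda^{3/2}$ and tends to zero. So the left side of (1.2) tends to zero on the event $\{u\in L^2(0,\zeta;H^{3/2})\}$. Hence $\Gamma(\zeta)=0$ almost surely on that event.

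Conversely, suppose $\Gamma(\zeta)=0$ almost surely. Then $(Z_ku)\in L^2(0,\zeta;\ell^2(V))$. Since $\int_0^\infty|e^{-\nu tA}g|_2^2dt=|g|_1^2/(2\nu)$, the Itô isometry and stopping give $z\in L^2(0,\zeta;V_2)$. The same then holds for $u=v+z$. ∎

**Proof of Theorem 4.** The map $u\mapsto Z_ku|_{\partial\mathcal O}$ is continuous from $V$ to $L^2(\partial\mathcal O)$. So $u_0\in\mathcal G$ implies $\Gamma(t)>0$ for all $t\in(0,\tau)$. Theorem 3 with $\zeta=\tau_1\wedge j^{-1}$, $j\in\mathbb N$, gives the first assertion.

The set $V\setminus\mathcal G$ is a closed subspace. We study it with two observations.

*(I) If $u\in V\setminus\mathcal G$, then $\langle N_ku,\nabla\pi\rangle=0$ for every $k$ and every harmonic polynomial $\pi$.*

Write $N_ku=Z_ku+\nabla p$. Then $\nabla p$ has zero trace, so $p$ is constant on each component of $\partial\mathcal O$. Each component bounds a region of $\mathbb R^d$, so the flux of $\nabla\pi$ through it vanishes. Hence
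$$\langle N_ku,\nabla\pi\rangle=\langle\nabla p,\nabla\pi\rangle=\int_{\partial\mathcal O}p\,\partial_n\pi=0 .$$

*(II) Let $N$ be a trace-free matrix such that $SN$ is symmetric for every symmetric trace-free $S$. Then $N+N^T=0$.*

In any orthonormal basis take $S=e_i\otimes e_i-e_j\otimes e_j$ with $i\ne j$. This gives $N_{ij}+N_{ji}=0$. So $N+N^T$ is diagonal in every orthonormal basis. It is therefore a multiple of the identity, and it is trace-free.

*Proof of 1.* Suppose $\mathcal G$ is empty. By (I), $N_k^T\nabla\pi$ is orthogonal to $H$. It is thus a gradient, and its Jacobian is symmetric. Take $\pi=\frac12S(x-x_0)\cdot(x-x_0)$ and evaluate the Jacobian at $x_0\in\mathcal O$. This shows that $SN_k(x_0)$ is symmetric.

By (II), $N_k+N_k^T\equiv0$. For both types of noise this means $D\sigma_k+(D\sigma_k)^T\equiv0$ for all $k$, contrary to the hypothesis. So $\mathcal G$ is the complement of a proper closed subspace, and is open and dense.

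*Proof of 2.* Let $u\in V\setminus\mathcal G$.

For pure transport noise, (I) with $\pi=\frac12Sx\cdot x$ gives
$$0=\langle u\cdot\nabla\sigma_k,Sx\rangle=-\langle\sigma_k,Su\rangle .$$
By density $Su$ is a gradient, so $S\,Du$ is symmetric almost everywhere. By (II), $Du+(Du)^T=0$. Korn's inequality in $H_0^1$ gives $u=0$.

For SALT noise, (I) with $\pi=x_i$ gives $\langle\sigma_k,\partial_iu\rangle=0$. So each $\partial_iu$ is a gradient, and $\operatorname{curl}u$ is constant. Since $\operatorname{div}u=0$, it follows that $\Delta u=0$. As $u\in H^1_0$, again $u=0$. ∎
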